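\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{$P$-$V$ criticality and ghosts of topological Lovelock black holes in AdS space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Cao, Li and Yang found that Gauss-Bonnet AdS black holes with a Ricci flat ($k=0$) or hyperbolic ($k=-1$) horizon have no $P$-$V$ criticality, and expected the same in other theories. Hyperbolic critical points were later found in Lovelock gravity. We determine what survives of the expectation for every Lovelock order and every dimension $d\ge5$. At any critical point of a regular black hole, with or without charge and conformal scalar hair, the graviton kinetic term on the horizon has the sign of $k$. Ghost-free criticality therefore requires a spherical horizon, and the entire $\lambda$-line of the ``superfluid'' black holes carries a ghost. Without hair, first order transitions between ghost-free hyperbolic black holes are impossible when the charge vanishes, and for any charge when $T\ge1/(2\pi L)$, where $L$ is the radius of the AdS vacuum. This bound is sharp. We construct transitions arbitrarily close to it in third order gravity for all $d\ge10$, and show that at high order and dimension both phases can also be free of gradient instabilities.
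\end{abstract}
\newpage
\tableofcontents

\section{Introduction}

Black holes in anti-de Sitter (AdS) space undergo phase transitions. A neutral spherical black hole competes with thermal radiation~\cite{HP}, and a charged one has a transition between a small and a large phase that ends at a critical point~\cite{CEJM}. If the cosmological constant is read as a pressure and the mass as an enthalpy~\cite{KRT}, this critical point closely resembles that of a van der Waals fluid~\cite{KM,GKM}.

Cai, Cao, Li and Yang~\cite{CCLY} classified this behavior in Gauss-Bonnet gravity according to the curvature $k$ of the horizon. They found critical points for $k=1$, and neither critical points nor transitions for $k=0,-1$, relying in part on a numerical check. They also expected the negative result to hold in other theories of gravity. The spherical case has since been refined by the discovery of triple points~\cite{WL,FKMS}, by a count of the critical points~\cite{XX}, and by multicritical points at higher Lovelock order~\cite{WM}.

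For hyperbolic horizons the expectation appears to fail at the very next order. Third order Lovelock black holes can have negative heat capacity~\cite{DP} and critical points~\cite{ML,XXZ,FKMS}. Tuned theories of odd order have an isolated critical point with non-standard exponents~\cite{DKKM}. With conformal scalar hair there is a line of second order transitions resembling the $\lambda$-line of helium~\cite{HMT,HTM}. No pathology was found in that example, since the exterior is smooth, the entropy is positive and the vacuum has no ghost. Finally, first order transitions of neutral black holes give kinks in holographic R\'enyi entropies, even for couplings allowed by boundary causality~\cite{PP}.

A healthy vacuum does not guarantee a healthy black hole, however. Takahashi and Soda showed that the kinetic term of a Lovelock graviton depends on the radius and can become negative outside the horizon~\cite{TS1,TS2}. The work closest in spirit to ours is that of Gannouji et al.~\cite{GRRT}, who showed that a neutral, spherical, asymptotically flat Lovelock black hole with positive heat capacity has a gradient instability in the scalar channel. We find a different relation, which is local on the horizon, involves the kinetic term itself, and holds for every $k$ in the presence of charge and hair. It leads to the following results, for arbitrary Lovelock order, $d\ge5$ and $T>0$. The terms ``regular'' and ``ghost-free'' are defined in section~\ref{sec:thermo}.

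\begin{enumerate}
\item[1)] At a critical point of a regular black hole, the graviton kinetic coefficient on the horizon has the sign of $k$, and $k=0$ does not occur. In particular, no hyperbolic critical point is ghost-free.
\item[2)] Switch off the hair, and fix the couplings, the charge $Q$ and an AdS vacuum of radius $L$. There is at most one ghost-free hyperbolic black hole of temperature $T$ if $Q=0$, or if $T\ge T_0\equiv1/(2\pi L)$. If the couplings are non-negative and all vacua are real, uniqueness holds on the Einstein branch for all $Q$ and $T$, with no assumption about ghosts. This contains the hyperbolic result of~\cite{CCLY}.
\item[3)] The temperature $T_0$ cannot be lowered. For every $d\ge10$ there are third order theories with positive couplings in which two ghost-free charged hyperbolic black holes undergo a first order transition, with $T/T_0$ as close to $1$ as desired. At some higher order and for all large $d$, the same is true with all squared graviton speeds positive in both phases.
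\end{enumerate}

Section~\ref{sec:thermo} collects the thermodynamic quantities and derives the kinetic coefficient, including the contribution of the hair. Critical points are treated in section~\ref{sec:crit}. First order transitions without and with charge occupy sections~\ref{sec:neutral} and~\ref{sec:charged}, and we conclude in section~\ref{sec:concl}.

\section{Thermodynamics and gravitons of Lovelock black holes in AdS space}\label{sec:thermo}

\subsection{The solutions and the equation of state}

Put $n=d-2\ge3$ and $G_N=1$. A Lovelock theory of order $m\le(n+1)/2$ is specified by a polynomial $W$:
\begin{equation}
W(\psi)=\sum_{j=0}^m\alpha_j\psi^j,\qquad
\mathcal L_W=\sum_{j=0}^m\frac{(d-2j-1)!}{(d-3)!}\,\frac{\alpha_j}{2^j}\,
\delta^{\mu_1\nu_1\cdots\mu_j\nu_j}_{\rho_1\sigma_1\cdots\rho_j\sigma_j}
R^{\rho_1\sigma_1}_{\mu_1\nu_1}\cdots R^{\rho_j\sigma_j}_{\mu_j\nu_j}.
\label{L}
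\end{equation}
Here $\alpha_0=16\pi P/[n(n+1)]$ and $\alpha_1=1$, and $\alpha_2$ is the coefficient $\widetilde\alpha$ of~\cite{CCLY}. The conformal scalar couplings of Oliva and Ray~\cite{OR} amount to a second Lovelock Lagrangian, with polynomial $\hat W$, for the metric $\hat g=\phi^2g$. We thus take
\begin{equation}
I=\frac1{16\pi}\int d^dx\left(\sqrt{-g}\,\mathcal L_W[g]+\sqrt{-\hat g}\,\mathcal L_{\hat W}[\hat g]\right)+I_{\rm em},
\label{action}
\end{equation}
with a minimally coupled electromagnetic field. The static solutions are~\cite{BD,Cai,GLOR,HMT}
\begin{equation}
ds^2=-fdt^2+f^{-1}dr^2+r^2d\Sigma_k^2,\qquad f=k-r^2\psi(r),\qquad \phi=N/r,
\end{equation}
where $d\Sigma_k^2$ has constant sectional curvature $k=1,0,-1$ and volume $\Sigma_k$. When the hair is present, the scalar equation imposes two conditions at $\chi=k/N^2$, and the hair enters the metric through a constant $H$:
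\begin{equation}
\hat W'(\chi)=0,\qquad (n+1)(n+2)\hat W(\chi)+4\chi^2\hat W''(\chi)=0,\qquad H=(n+1)N^{n+2}\hat W(\chi).
\label{hair}
\end{equation}
These are Eqs.~(7) and (9) of~\cite{HMT} in our notation. Note that $H=0$ when $k=0$. The function $\psi$ obeys
\begin{equation}
r^{n+1}W(\psi)=\frac{16\pi M}{n\Sigma_k}+\frac Hr-\int_r^\infty \bar r^{\,n}\rho(\bar r)\,d\bar r,
\label{master}
\end{equation}
or in differential form
\begin{equation}
(n+1)W+r\psi'W'=\rho-\frac H{r^{n+2}}.
\label{diff}
\end{equation}
The quantity $n\rho/16\pi$ is the electromagnetic energy density. For a Maxwell field $\rho=q^2/r^{2n}$, with $q$ proportional to $Q$. Our no-go statements use only
\begin{equation}
\rho\ge0,\qquad\rho'\le0,
\label{wec}
\end{equation}
so they also cover Born-Infeld theory and any other nonlinear electrodynamics satisfying~\eqref{wec}.

At infinity $\psi$ tends to a root $\psi_\infty=-1/L^2$ of $W$, which labels the vacuum. The horizon $r_h$ is the largest zero of $f$, so that $\psi_h=k/r_h^2$. We call a black hole \emph{regular} if $W'(\psi(r))>0$ for $r_h\le r\le\infty$. This is the usual requirement that the solution stay on one increasing branch of $W$~\cite{CE}. A zero of $W'$ generically gives a curvature singularity, and $W'(\psi_\infty)<0$ gives a ghost in the vacuum~\cite{BD}.

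Since $4\pi T=f'(r_h)$, we have
\begin{equation}
r\psi'\big|_{r_h}=-\frac{4\pi T}{r_h}-2\psi_h,
\label{slope}
\end{equation}
and~\eqref{diff} evaluated on the horizon becomes the equation of state
\begin{equation}
\frac{16\pi}nP=\Big(\frac{4\pi T}{r_h}+2\psi_h\Big)W'_h-(n+1)(W_h-\alpha_0)+\rho(r_h)-\frac H{r_h^{n+2}}.
\label{eos}
\end{equation}
A subscript $h$ denotes the value on the horizon. The volume and entropy are
\begin{equation}
V=\frac{\Sigma_kr_h^{n+1}}{n+1},\qquad S=\frac{n\Sigma_k}4\int_0^{r_h}r^{n-1}W'(k/r^2)\,dr,
\label{S}
\end{equation}
and the hair only adds a constant to $S$~\cite{HMT}. We work at fixed charge and $T>0$. A critical point is a solution of $\partial_{r_h}P=\partial^2_{r_h}P=0$ at fixed $T$.

\subsection{The kinetic term of the gravitons}

Consider $\delta g_{ij}=r^2h(t,r)\,\mathbb T_{ij}$, where $\mathbb T_{ij}$ is a transverse traceless harmonic on the horizon. By symmetry this mode mixes with neither $\phi$ nor the gauge field. Its quadratic action is a positive multiple of
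\begin{equation}
\int dt\,dr\;r^nZ(r)\left[f^{-1}(\partial_th)^2-f(\partial_rh)^2\right]+\text{terms without derivatives of }h,
\end{equation}
with $Z=1$ in Einstein gravity. Without hair $Z$ is known~\cite{TS1}. We derive it in a way that also applies to $\hat g$.

The curvature operator of $g$ is diagonal in the coordinate planes of an adapted orthonormal frame. A plane spanned by two horizon directions has sectional curvature $\psi$. A plane spanned by one horizon direction and one of $t,r$ has sectional curvature $B=-f'/(2r)=\psi+r\psi'/2$.

Let $1,2$ be two horizon directions and let $a$ be $t$ or $r$. In the $(1,2)$ component of the linearized field equation, $Z$ is the coefficient of $-\frac12\nabla^a\nabla_ah^1{}_2$. In the term of order $j$, any one of the $j$ curvature factors can be linearized. The antisymmetric symbol then confines the other $j-1$ factors to the $n-1$ directions different from $1,2,a$. Exactly one of these directions lies in the $(t,r)$ plane.

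The $j-1$ factors give a sum of products of sectional curvatures, taken over ordered lists of $2(j-1)$ distinct directions. There are $(d-3)!/(d-2j-1)!$ such lists, which cancels the factorials in~\eqref{L}. A fraction $2(j-1)/(n-1)$ of the lists contain the direction in the $(t,r)$ plane and give $B\psi^{j-2}$, while the others give $\psi^{j-1}$. Summing over $j$ with weight $j\alpha_j$, we find the contribution
\begin{equation}
W'(\psi)+\frac{2(B-\psi)}{n-1}W''(\psi).
\label{count}
\end{equation}

The metric $\hat g$ is the direct product of a two-dimensional space with $N^2d\Sigma_k^2$, and its perturbation has the same mixed components $h^i{}_j$. Hence~\eqref{count} applies to it with $(W,\psi,B)$ replaced by $(\hat W,\chi,0)$. The volume element supplies a factor $\phi^{n+2}$ and the inverse metric a factor $\phi^{-2}$. By~\eqref{hair} the hair contributes
\begin{equation}
-\frac{2\phi^n\chi\hat W''(\chi)}{n-1}=\frac{(n+2)kH}{2(n-1)r^n}.
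\end{equation}
Altogether,
\begin{equation}
(n-1)Z=(n-1)W'+r\psi'W''+\frac{(n+2)kH}{2r^n}.
\label{Z}
\end{equation}
For a regular black hole $Z\to W'(\psi_\infty)>0$ at infinity. We call a black hole \emph{ghost-free} if it is regular and $Z\ge0$ for all $r\ge r_h$.

Without hair, $(n-1)r^{n-2}Z=\cT'$, where $\cT(r)=r^{n-1}W'(\psi(r))$ is the function of Takahashi and Soda. High frequency tensor, vector and scalar gravitons then move along the horizon directions with squared speeds~\cite{TS1,TS2,Tak,RTW}
\begin{equation}
c_T^2=\frac{r\cT''}{(n-2)\cT'},\qquad c_V^2=\frac{r\cT'}{(n-1)\cT},\qquad
c_S^2=\frac rn\left(\frac{2\cT'}{\cT}-\frac{\cT''}{\cT'}\right).
\label{speeds}
\end{equation}
These follow from the principal part of the gravitational equations, which involves only the background curvature. They therefore depend on $k$ and $Q$ only through $\psi(r)$. A negative squared speed is a gradient instability.

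\section{$P$-$V$ criticality for different horizon topologies}\label{sec:crit}

Apply $r_h\partial_{r_h}$ to~\eqref{eos} at fixed $T$. Using $r_h\partial_{r_h}\psi_h=-2\psi_h$, the right hand side becomes
\begin{equation}
2\psi_h\left[(n-1)W_h'-\Big(\frac{4\pi T}{r_h}+2\psi_h\Big)W_h''\right]+\frac{(n+2)H}{r_h^{n+2}}-\frac{4\pi TW_h'}{r_h}+r_h\rho'(r_h).
\end{equation}
By~\eqref{slope}, the square bracket is the horizon value of the first two terms of~\eqref{Z}. Because $k^2H=H$, the term containing $H$ is $2\psi_h$ times the last term of~\eqref{Z}. We arrive at
\begin{equation}
\frac{16\pi}n\,r_h\Big(\frac{\partial P}{\partial r_h}\Big)_T=\frac{2k(n-1)Z_h}{r_h^2}-\frac{4\pi TW_h'}{r_h}+r_h\rho'(r_h).
\label{key}
\end{equation}
All explicit dependence on $W''$ and on the hair has been absorbed into the kinetic coefficient. Since $(16\pi/n)\,\partial_TP=4\pi W'_h/r_h$, an equivalent form for $W_h'\neq0$ is
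\begin{equation}
4\pi W_h'\,r_h\Big(\frac{\partial}{\partial r_h}\frac T{r_h}\Big)_P=-\frac{2k(n-1)Z_h}{r_h^2}-r_h\rho'(r_h).
\label{keyT}
\end{equation}
Wherever $\partial_{r_h}P=0$, and in particular at a critical point, a regular black hole must satisfy
\begin{equation}
k(n-1)Z_h=2\pi r_hT\,W_h'-\tfrac12r_h^3\rho'(r_h)>0.
\label{sign}
\end{equation}
The same argument works for a Maxwell field at fixed potential $\Phi$. There $\rho'(r_h)$ is replaced by the derivative of the horizon value $\rho_h\propto\Phi^2/r_h^2$, which is again non-positive.

\subsubsection*{1) Ricci flat case $k=0$}

Condition~\eqref{sign} cannot hold, so there is no critical point. Indeed $4\pi T=r_h[(n+1)\alpha_0-\rho(r_h)]$, as in Einstein gravity. This function increases wherever it is positive, so there is no first order transition either.

\subsubsection*{2) Hyperbolic case $k=-1$}

Now~\eqref{sign} says that $Z_h<0$. Thus \emph{a regular hyperbolic black hole at a critical point has a ghost in a neighborhood of its horizon, for any order, couplings, charge and hair.} For a ghost-free black hole, on the other hand, \eqref{keyT} and~\eqref{S} give
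\begin{equation}
\Big(\frac{\partial\ln T}{\partial\ln r_h}\Big)_{P,Q}\ge1,\qquad 0<C_{P,Q}\le\frac{n\Sigma_k}4\,r_h^nW_h'.
\label{C}
\end{equation}

Without hair the ghost is always accompanied by a classical instability. If $Z_h<0$, then $\cT'$ is negative on the horizon and positive at large $r$. Between $r_h$ and the first zero of $\cT'$, the mean value theorem gives a point where $\cT'<0<\cT''$. At this point $c_T^2<0$.

Let us apply this to the $\lambda$-line of~\cite{HMT}. It occurs in third order gravity with $\alpha_2^2=5\alpha_3/3$, at the radius $r_c=(15\alpha_3)^{1/4}$, and every temperature is critical. The parameters given there translate into
\begin{equation}
W_h'=\frac8{15},\quad \frac{W_h''}{r_c^2}=\frac4{15},\quad r_c^2\rho(r_c)=\frac{8(n+1)}{15(n-2)},\quad
\frac{(n+2)H}{2r_c^n}=\frac{8n(2n-1)}{15(n-2)}.
\end{equation}
Inserting them into either~\eqref{Z} or~\eqref{sign}, we obtain
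\begin{equation}
Z_h=-\frac8{15(d-3)}\left[2\pi r_cT+\frac{(d-1)(d-2)}{d-4}\right].
\label{lambda}
\end{equation}
This is negative along the whole line and in every dimension. By continuity both phases adjacent to the line have a ghost as well. An analysis of perturbations around the vacuum cannot detect it, since it tests only $Z(\infty)$.

At the isolated critical point of~\cite{DKKM} one has $W\propto(\psi-\psi_\infty)^m$ with $m\ge3$, and $\psi(r)\equiv\psi_\infty$. This solution is not regular in our sense, and its kinetic coefficient vanishes at every radius.

\subsubsection*{3) Spherical case $k=1$}

Here~\eqref{sign} says that $Z_h>0$ at every regular critical point. Moreover, critical points with a completely healthy exterior exist for any couplings $\alpha_2,\dots,\alpha_m$.

To see this, take a Maxwell field without hair and measure lengths in units of $|q|^{1/(n-1)}$. As $|q|\to\infty$, the rescaled couplings $\alpha_j|q|^{-2(j-1)/(n-1)}$ with $j\ge2$ tend to zero. The Einstein-Maxwell critical point has $\partial_T\partial_{r_h}P<0$ and $\partial_{r_h}^3P<0$~\cite{GKM}. Up to sign, their product is the Jacobian of $(\partial_{r_h}P,\partial^2_{r_h}P)$ with respect to $(r_h,T)$. The critical point therefore persists at large $|q|$ with the same two signs, which give the van der Waals exponents as in~\cite{CCLY}. Outside the horizon $\psi$, $r\psi'$ and $r^2\psi''$ remain bounded, while $W$ tends to a linear function. Hence $W'$, $Z$ and the speeds~\eqref{speeds} tend uniformly to $1$.

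We conclude that \emph{a Lovelock-Maxwell theory has ghost-free $P$-$V$ criticality for some value of the charge if and only if the horizon is spherical.}

\section{Phase transitions in the case with $Q=0$}\label{sec:neutral}

The absence of ghost-free critical points does not by itself exclude a first order transition. Two ghost-free phases could be separated by a range of radii in which the black holes have ghosts. To decide whether this happens we need the whole exterior. From now on $k=-1$ and there is no hair.

Fix the couplings, including $P$, and a vacuum $\psi_\infty=-1/L^2$. Let $J$ be the largest open interval containing $\psi_\infty$ on which $W'>0$. For a regular black hole $\psi(r)$ stays in $J$. On $J$ define
\begin{equation}
\Gamma(\psi,\varrho)=(n-1)W'(\psi)-\big[(n+1)W(\psi)-\varrho\big]\frac{W''(\psi)}{W'(\psi)}.
\label{Gamma}
\end{equation}
By~\eqref{diff} and~\eqref{Z}, $(n-1)Z(r)=\Gamma(\psi(r),\rho(r))$. For any $z>0$ with $-1/z^2\in J$, solving~\eqref{eos} for the temperature at $r_h=z$ gives
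\begin{equation}
4\pi\Theta(z)=\frac2z+\frac{zX(z)}{W'(-1/z^2)},\qquad X(z)=(n+1)W(-1/z^2)-\rho(z).
\label{Theta}
\end{equation}
Identity~\eqref{keyT} is algebraic, so it holds whether or not $z$ is an outermost horizon:
\begin{equation}
4\pi W'(-1/z^2)\,z\,\frac d{dz}\frac{\Theta(z)}z=\frac2{z^2}\,\Gamma\big(-1/z^2,\rho(z)\big)-z\rho'(z).
\label{mono}
\end{equation}

Now set $\rho=0$ and write $\Theta_0$ for the corresponding function $\Theta$. Note that $\Theta_0(L)=T_0$. Outside a black hole of radius $r_h$, the function $\psi(r)$ takes every value between $-1/r_h^2$ and $-1/L^2$. If the black hole is ghost-free, $\Gamma(\psi,0)\ge0$ on this interval. By~\eqref{mono}, $\Theta_0(z)/z$ is then non-decreasing between $r_h$ and $L$.

For two ghost-free black holes with radii $r_1<r_2$, the two intervals of this kind cover $[r_1,r_2]$. Their temperatures therefore satisfy $T_2\ge T_1r_2/r_1>T_1$. Thus \emph{at each temperature there is at most one neutral ghost-free hyperbolic black hole with a given vacuum.}

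These black holes compute the holographic R\'enyi entropy of a ball, with index $T_0/T$~\cite{HMSY}. At each of the kinks found in~\cite{PP}, at least one of the two competing geometries fails to be ghost-free. The same is true on the coexistence lines of~\cite{DKKM}.

\section{Phase transitions in the case with $Q\ne0$}\label{sec:charged}

\subsection{Temperatures $T\ge T_0$}\label{sec:high}

With charge, $Z$ is no longer a function of $\psi$ alone. However, $\Gamma(\psi,\varrho)$ is affine in $\varrho$ and positive at $\varrho=(n+1)W(\psi)$. Consequently,
\begin{equation}
\Gamma(\psi,\varrho_0)\ge0\quad\Longrightarrow\quad\Gamma(\psi,\varrho)\ge0\ \text{ for all $\varrho$ between $\varrho_0$ and $(n+1)W(\psi)$.}
\label{interp}
\end{equation}
Suppose that two ghost-free black holes with radii $r_1<r_2$ have the same vacuum, charge and temperature $T$.

First assume $X(r_1)\ge0$. The function $X$ is strictly increasing, so for $r_1<z<r_2$ we have $(n+1)W(-1/z^2)>\rho(z)\ge0$. This implies $\psi_\infty<-1/z^2<-1/r_2^2$. The larger black hole therefore has $\psi=-1/z^2$ at some exterior radius $r_*>r_2>z$, and
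\begin{equation}
\rho(r_*)\le\rho(z)<(n+1)W(-1/z^2).
\end{equation}
It has no ghost at $r_*$, so~\eqref{interp} gives $\Gamma(-1/z^2,\rho(z))\ge0$. By~\eqref{mono}, $\Theta/z$ is non-decreasing on $[r_1,r_2]$. This contradicts $\Theta(r_1)=\Theta(r_2)>0$.

Hence $X(r_1)<0$, which by~\eqref{Theta} means $T<1/(2\pi r_1)$. If $r_1\ge L$, it follows that $T<T_0$.

If $r_1<L$, take any $z\in[r_1,L)$. The smaller black hole has $\psi=-1/z^2$ at some radius $r_*\ge r_1$, and
\begin{equation}
(n+1)W(-1/z^2)<0\le\rho(r_*).
\end{equation}
Now~\eqref{interp} gives $\Gamma(-1/z^2,0)\ge0$, so the neutral function $\Theta_0/z$ is non-decreasing on $[r_1,L]$. Since $\rho\ge0$,
\begin{equation}
T=\Theta(r_1)\le\Theta_0(r_1)\le\frac{r_1}L\,T_0<T_0.
\end{equation}
We have shown that \emph{for any charge and any $T\ge T_0$ there is at most one ghost-free hyperbolic black hole with a given vacuum.}

\subsection{Theories whose vacua are all real}\label{sec:real}

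Suppose that $\alpha_j\ge0$ and that all $m$ roots of $W$ are real. Let $\psi_\infty$ be the largest root, assumed simple. This is the Einstein branch. The roots of $W'$ and $W''$ are real and interlace, so $W''\ge0$ on $J$.

We also have Laguerre's inequality $mWW''\le(m-1)W'^2$. It is the Cauchy-Schwarz inequality for the numbers $1/(\psi-\psi_i)$, where the $\psi_i$ are the roots of $W$. Using both facts in~\eqref{Gamma} gives
\begin{equation}
\Gamma(\psi,\varrho)\ge\frac{n+1-2m}m\,W'(\psi)\ge0\qquad\text{for all }\psi\in J,\ \varrho\ge0.
\end{equation}
Every black hole on this branch is therefore ghost-free, and $\Theta/z$ is non-decreasing throughout. Thus \emph{in these theories the hyperbolic black holes on the Einstein branch have neither a critical point nor a transition, at any charge and temperature.}

For $m=2$ the roots are real and distinct when $64\pi\alpha_2P<n(n+1)$. This is the interior of the parameter range of~\cite{CCLY}, whose hyperbolic result is thereby proved analytically in all dimensions.

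\subsection{A scaling limit below $T_0$}\label{sec:scaling}

We now show that transitions do occur just below $T_0$. Set $L=1$. Let $w$ be a polynomial of degree $m<(n+1)/2$ with $w(0)=0$ and $w'>0$ on the whole real line. For $b>0$ and small $\epsilon>0$, consider the Lovelock-Maxwell system
\begin{equation}
W(\psi)=2\epsilon A\,w\Big(\frac{\psi+1}{2\epsilon}\Big),\qquad\rho=\frac{2\epsilon Ab}{r^{2n}},\qquad A=\frac1{w'(1/2\epsilon)}.
\label{family}
\end{equation}
Then $\alpha_1=1$. Each $\alpha_j$ has the sign of $w^{(j)}(1/2\epsilon)$ and is positive for small $\epsilon$. Since $W'>0$ everywhere, $\psi_\infty=-1$ is the only real vacuum, every black hole is regular, and the entropy~\eqref{S} is positive.

Write
\begin{equation}
T=T_0(1+\epsilon\tau),\qquad y=\frac1{r_h}=\sqrt{1-2\epsilon s},\qquad s<\frac1{2\epsilon}.
\end{equation}
The black holes of temperature $T$ are stationary points of $G=M(r_h)-TS(r_h)$. From~\eqref{master} and~\eqref{S}, $\partial G/\partial s$ is a positive constant times $y^{-n-3}g_\epsilon(s)$, where
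\begin{equation}
g_\epsilon(s)=(n+1)w-by^{2n}-y\Big(\tau+\frac{2s}{1+y}\Big)w',\qquad
g_0(s)=(n+1)w-b-(s+\tau)w'.
\label{g}
\end{equation}

To describe the exterior, put $x=(r_h/r)^{n+1}\in[0,1]$, $p=2n/(n+1)$ and $u=W(\psi(r))/(2\epsilon A)$. Then~\eqref{master} reads
\begin{equation}
u(x)=w(s)\,x+\frac{by^{2n}}{n-1}\,(x-x^p).
\label{u}
\end{equation}
Let a dot denote $-x\,d/dx$, and define
\begin{equation}
K(u)=w'\big(w^{-1}(u)\big),\qquad
\lambda\equiv\frac{r\cT'}{(n+1)\cT}=\frac{n-1}{n+1}+\frac{K'(u)}{K(u)}\,\dot u.
\label{lam}
\end{equation}
The condition $Z>0$ is equivalent to $\lambda>0$. Since $r\cT''/\cT'=(n+1)(\lambda+\dot\lambda/\lambda)-1$, all three squared speeds~\eqref{speeds} are positive if and only if
\begin{equation}
\lambda>0,\qquad\Big|\dot\lambda-\frac\lambda{n+1}\Big|<\lambda^2.
\label{hyp}
\end{equation}

It is enough to work at $\epsilon=0$. More precisely, suppose that for some $\tau=\tau_0$
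\begin{equation}
g_0\text{ has exactly three real zeros }s_1<s_*<s_2,\text{ all simple, and }\int_{s_1}^{s_2}g_0\,ds=0.
\label{area}
\end{equation}
We claim that for small $\epsilon$ the system~\eqref{family} has a first order transition, at a temperature that tends to $T_0$.

First, no additional zeros come in from infinity. For $s\ge0$ we have $y\le1$, and for $s\le0$ we have $1\le y\le1+\epsilon|s|$. Hence
\begin{align}
g_\epsilon&\ge(n+1)w-b-(s+|\tau|)\,w' &&(s\ge0),\nonumber\\
g_\epsilon&\le(n+1)w+\big[2|s|+|\tau|(1+\epsilon|s|)\big]w' &&(s\le0).
\end{align}
Because $n+1>2m$, the function $g_\epsilon$ has the sign of $s$ outside a fixed interval, uniformly for small $\epsilon$ and $\tau$ near $\tau_0$. On that interval $g_\epsilon\to g_0$ together with its derivatives. Thus $G$ has exactly two minima, near $s_1$ and $s_2$, and one maximum between them.

The difference of the two minimum values is proportional to the integral of $y^{-n-3}g_\epsilon$ between them. At $(\epsilon,\tau)=(0,\tau_0)$ this integral vanishes, and its $\tau$ derivative is $w(s_1)-w(s_2)\ne0$. By the implicit function theorem it changes sign at some $\tau_\epsilon$, with $\tau_\epsilon\to\tau_0$. At that temperature the global minimum of $G$ jumps from one radius to the other.

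Both minima are black holes. Indeed $f=r^2-1-2\epsilon r^2w^{-1}(u)$ with $u$ and $\dot u$ bounded, so $f'=2r[1+O(\epsilon)]>0$ and $r_h$ is the outermost horizon. This proves the claim. Finally, $\lambda$ and $\dot\lambda$ converge uniformly on $0\le x\le1$ as $\epsilon\to0$. Each inequality in~\eqref{hyp} therefore holds for small $\epsilon$ if it holds on $[0,1]$ at $\epsilon=0$.

\subsection{Third order gravity in $d\ge10$}\label{sec:cubic}

Let $n\ge8$ and choose
\begin{equation}
w=\frac{s^3}3+as,\qquad a=\frac{2(n-2)}{27n},\qquad b=(n-2)\Big(a+\frac{16}{27}\Big),\qquad\tau_0=-(n-2).
\end{equation}
Then
\begin{equation}
g_0=\frac{n-2}3\Big(s+\frac83\Big)(s+1)\Big(s-\frac23\Big).
\end{equation}
This is odd about $s=-1$, so~\eqref{area} holds with $s_1=-8/3$ and $s_2=2/3$. Note that $a<2/27$ and $b<2(n-2)/3$.

It remains to check $\lambda>0$. This is clear at $x=0$, so let $x>0$. From~\eqref{u} at $y=1$ we get $\dot u=-u+bx^p/(n+1)$. With $\sigma=w^{-1}(u)$ this gives
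\begin{equation}
(n+1)\lambda=n-1-\eta\Big(n+1-\frac{bx^p}u\Big),\qquad
\eta=\frac{uK'}K=\frac{2\sigma^2(\sigma^2+3a)}{3(\sigma^2+a)^2}=\frac34-\frac{(\sigma^2-3a)^2}{12(\sigma^2+a)^2}.
\end{equation}
In particular $0\le\eta\le3/4$.

For the large black hole $u>0$, and so $(n+1)\lambda\ge(n-7)/4>0$.

For the small black hole $w(s_1)<-6$ and $w(s_1)+b/(n-1)<-5$. Then~\eqref{u} shows that $u<0$, with $|u|\ge6x^p$ and $|u|\ge5x$. We distinguish two regions.

Where $\sigma\le-1$, we have $\eta\le\frac23(1+a/\sigma^2)<0.72$ and $bx^p/|u|<(n-2)/9$. Hence
\begin{equation}
(n+1)\lambda>n-1-0.72(n+1)-0.08(n-2)=0.2\,n-1.56>0.
\end{equation}
Where $-1\le\sigma<0$, we have $|u|<1/2$ and thus $x<1/10$. Since $p-1\ge1/2$, it follows that $bx^p/|u|\le b\sqrt x/5<2(n-2)/45$. Hence
\begin{equation}
(n+1)\lambda>\frac{n-7}4-\frac{n-2}{30}=\frac{13n-101}{60}>0.
\end{equation}

We conclude that \emph{for every $d\ge10$ there are third order Lovelock-Maxwell theories with positive couplings that have a first order transition between two ghost-free hyperbolic black holes}, at
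\begin{equation}
T=T_0\big[1-(d-4)\epsilon+O(\epsilon^2)\big].
\end{equation}
The bound of section~\ref{sec:high} is therefore sharp. By section~\ref{sec:real}, three is the lowest order at which such a transition can occur with positive couplings.

\subsection{Transitions without gradient instabilities}\label{sec:grad}

One may ask whether requiring positive squared speeds restores the no-go statement. We show that it does not, by satisfying both~\eqref{area} and~\eqref{hyp}.

Take $b=n+1$ and $\tau=-(n+1)\theta$. At $\epsilon=0$ and for fixed $w$, the limit $n\to\infty$ gives
\begin{equation}
\frac{g_0}{n+1}\to\gamma\equiv w-1+\theta w',\qquad u\to[1+w(s)]\,x-x^2,\qquad\lambda\to1+\frac{K'}K\,\dot u,
\label{limit}
\end{equation}
and~\eqref{hyp} becomes $\lambda>0$, $|\dot\lambda|<\lambda^2$. We first solve this limiting problem with a smooth function $\bar w$, then replace $\bar w$ by a polynomial, and finally return to finite $n$.

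\subsubsection*{1) A smooth solution at $n=\infty$}

Choose a smooth non-increasing function $\kappa(v)$ that equals $\ln3$ for $v\le0$ and $-\ln3$ for $v\ge v_0$. We require it to have a single, simple zero and to satisfy $|\kappa''|\le1/2$, which is possible for large $v_0$. For small $\delta>0$ put
\begin{equation}
K(u)=3\quad(u\le0),\qquad K(u)=e^{\kappa(v)},\quad v=\ln(u/\delta)\quad(u>0).
\end{equation}
Define $\bar w$ by $\bar w'=K(\bar w)$ and $\bar w(0)=0$. In terms of $u=\bar w(s)$ we have $\gamma=u-1+\theta K(u)$.

For $\theta$ near $1$ and small $\delta$, this function has exactly three zeros, all simple. Two of them are $u_1=1-3\theta$ and $u_2=1-\theta/3$. The third lies in $0<v<v_0$, where $\gamma$ is $C^1$-close to $e^{\kappa(v)}-1$ as a function of $v$. As $\delta\to0$,
\begin{equation}
\int_{s_1}^{s_2}\gamma\,ds=\int_{u_1}^{u_2}\Big(\frac{u-1}{K}+\theta\Big)du\ \longrightarrow\ \frac{u_1^2}6-\frac{3u_2^2}2=\frac43(\theta^2-1).
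\end{equation}
The integral therefore vanishes at a value of $\theta$ that tends to $1$.

The small black hole has $u=(1+u_1)x-x^2\le0$. There $K$ is constant, so $\lambda\equiv1$.

The large black hole has $u=(1+u_2)x-x^2\ge u_2x$, so $K$ varies only where $x=O(\delta)$. In that region $\dot v=-1+x/(1+u_2-x)=-1+O(\delta)$ and $\ddot v=O(\delta)$. Hence
\begin{equation}
\lambda=1+\kappa'\dot v\ge1,\qquad|\dot\lambda|=|\kappa''\dot v^2+\kappa'\ddot v|\le\tfrac12+O(\delta).
\end{equation}
All the conditions hold for small $\delta$, which we now fix, with $0<\theta<2$.

\subsubsection*{2) Approximation by a polynomial}

We must approximate $\bar w$ without creating new zeros of $w'$ or $\gamma$ anywhere on the real line. Let $E(s)=\cosh(s/6)$. We use Bernstein's weighted approximation theorem~\cite{Lub}: a continuous function $F$ with $F/E\to0$ at infinity can be approximated by polynomials in the norm $\sup|F|/E$.

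Apply the theorem to $\bar w'''$, which has compact support, and integrate twice from $s=0$. For every $\nu>0$ we obtain a polynomial $R$ such that $R-\bar w'$ and its first two derivatives are bounded in modulus by $\nu E$.

Let $E_l$ be the Taylor polynomial of $E$ of degree $2l$. For large $l$ we have $|R-\bar w'|\le2\nu E_l$ everywhere. Outside a sufficiently large fixed interval this holds because the $E_l$ increase with $l$ and eventually have higher degree than $R$. Inside the interval it holds because $E_l\to E$ uniformly. Define the polynomial $w$ by $w(0)=0$ and $w'=R+4\nu E_l$. Then
\begin{equation}
\bar w'+2\nu E_l\le w'\le\bar w'+6\nu E_l.
\label{sandwich}
\end{equation}
In particular $w'>1/3$ everywhere, and so $\gamma>0$ for $s\ge3$.

For $s\le0$ we have $\bar w'=3$. Taylor polynomials of the exponential of even degree are positive, so $|E_l'|\le E_l/6$, and therefore $\int_s^0E_l\ge6[E_l(s)-1]$. With~\eqref{sandwich} and $\theta<2$ this gives
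\begin{equation}
\gamma\le-3|s|-12\nu(E_l-1)-1+\theta(3+6\nu E_l)\le-3|s|+5+12\nu.
\end{equation}
This is negative for $s\le-2$ when $\nu<1/12$.

All real zeros of $\gamma$ thus lie in $[-2,3]$, where $w\to\bar w$ in $C^3$ as $\nu\to0$. For small $\nu$ there are again exactly three, all simple. The integral of $\gamma$ between the outer zeros has $\theta$ derivative $w(s_2)-w(s_1)>0$, so a small change of $\theta$ makes it vanish again. The strict inequalities for $\lambda$ involve at most three derivatives of $w$ on this interval, and they persist. We fix such a polynomial $w$ and call its degree $m$.

\subsubsection*{3) Finite dimension}

The polynomial $g_0/(n+1)=\gamma-sw'/(n+1)$ has degree $m$ for large $n$, and its coefficients converge to those of $\gamma$. It therefore has exactly three real zeros, all simple. A further small change of $\theta$ gives~\eqref{area}. The convergence in~\eqref{limit} is uniform on $0\le x\le1$, together with the dotted derivatives, so~\eqref{hyp} holds for both black holes. The construction of section~\ref{sec:scaling} now applies.

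Thus \emph{there is an order $m$ such that, in every sufficiently high dimension, some Lovelock-Maxwell theories of order $m$ with positive couplings have a first order transition between hyperbolic black holes, arbitrarily close to $T_0$, with $Z$, $c_T^2$, $c_V^2$ and $c_S^2$ positive throughout both exteriors.}

\section{Conclusions and discussions}\label{sec:concl}

We have extended the classification of $P$-$V$ criticality by horizon topology from Gauss-Bonnet gravity to all Lovelock theories with charge and conformal scalar hair. The extension rests on the identity~\eqref{key}, in which the graviton kinetic coefficient on the horizon enters the slope of the isotherm multiplied by $k$. Temperature and charge only make the slope more negative. A critical point therefore needs $kZ_h>0$, which on a hyperbolic horizon means a ghost. For critical points, the expectation of~\cite{CCLY} is thus correct in this whole class once ghosts are excluded. In particular, the $\lambda$-line of~\cite{HMT} has the negative kinetic coefficient~\eqref{lambda}.

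For first order transitions between ghost-free black holes without hair, the expectation holds when $Q=0$ or $T\ge1/(2\pi L)$. It holds unconditionally on the Einstein branch of theories with non-negative couplings and only real vacua. With charge it can fail at temperatures arbitrarily close to $1/(2\pi L)$, even if gradient instabilities are excluded too. These transitions differ from the van der Waals one, because by~\eqref{sign} their coexistence lines cannot end at a ghost-free critical point of positive temperature.

Several questions remain. Our third order examples do not cover $d=7,8,9$. The order and dimension in section~\ref{sec:grad} are not explicit, and positivity of the speeds controls high frequencies only, so the stability of the low multipoles is open. We have not treated first order transitions with hair. Finally, critical black branes are known in higher curvature theories outside the class~\eqref{action}~\cite{Hen}, so the identity~\eqref{key} cannot carry over to them unchanged.

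\end{document}
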